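\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Testing the manifold hypothesis with flat discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to the manifold hypothesis, data in a space of high dimension are often concentrated near a manifold of low dimension. Fefferman, Mitter and Narayanan proved that this can be tested. Given independent samples from an arbitrary distribution on the unit ball of a Hilbert space, their algorithm decides whether some $d$-manifold of volume at most $V$ and reach at least $\tau$ has mean-squared error at most $\eps$, up to factors depending only on $d$. We give a short, self-contained proof of their theorem, including its bounds on samples and arithmetic operations. Our test projects the samples onto their leading principal components and searches a grid for a family of flat discs that fits them and satisfies three explicit inequalities. One application of the implicit function theorem shows that every such family lies close to a manifold of the required kind.
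\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many methods of data analysis presume that the data lie near a low dimensional manifold. Fefferman, Mitter and Narayanan \cite{FMN} showed that this presumption can be checked from samples, with no model for the distribution and no dependence on the ambient dimension. Our aim is a simpler proof of their result, which is Theorem~\ref{thm:main} below. There is a statistical question and an algorithmic one.

The statistical question is how many samples make the empirical loss close to the true loss for all manifolds of bounded volume and reach. As in \cite{NM,FMN}, we reduce it to the same question for $k$-means. In \cite{FMN} the latter is settled by random projections, the fat-shattering dimension and an entropy theorem of Rudelson and Vershynin. We use the perceptron algorithm instead. This part combines known ideas: covers built from mistake bounds are due to Zhang \cite{Zhang}, and Foster and Rakhlin \cite{FR} treat $k$-means by chaining over products of sup-norm covers. For further bounds on $k$-means see \cite{AC}.

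The algorithmic question is how to decide whether some manifold fits a given finite set. It occupies most of \cite{FMN}. There, one enumerates packets of cylinders of size comparable to $\tau$ and builds a disc bundle from each packet. Local sections of the bundle are optimized by Whitney extension theory and convex programming, and are then patched together.

We avoid these steps by the following count. To determine the loss up to $O(\eps)$ and a constant factor, it is enough to locate the manifold within distance $O(\sqrt\eps)$. Tangent discs of radius $r\approx\min(\tau,\tau^{1/2}\eps^{1/4})$ do this, and $K\approx V/r^d$ of them suffice. They span a space of dimension $O(K)$. So if the data are near a manifold, principal component analysis reduces the ambient dimension to $O(K)$, and the discs are then described by $O(K^2)$ numbers. Since
\[
K^2\lesssim \frac V{\tau^d}\cdot V\big(\tau^{-d}+\eps^{-d/2}\big),
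\]
an exhaustive search over these numbers fits within the running time of \cite{FMN}, and nothing is left to optimize.

It remains to recognize the families of discs that approximate a manifold. We require that the centers be separated, that they satisfy Federer's inequality for the reach, and that every point of every disc be near a center. Lemma~\ref{lem:key} shows that this is enough. The closest earlier statement is Theorem 2 of Fefferman, Ivanov, Kurylev, Lassas and Narayanan \cite{FIKLN}, which approximates a set that is nearly flat at scale $r$ by a manifold of reach at least $r/3$. Choi \cite{Choi} has recently used that theorem to certify the existence of a manifold near data. We need reach comparable to $\tau$, and we give a direct proof. The equation that defines our manifold is that of Cheng and Chiu \cite{CC}, who study samples taken from a given manifold. Principal components, discs and a similar equation are used in \cite{FILN} to fit a manifold observed with Gaussian noise. Federer's inequality on a finite set with tangent planes underlies the reach estimator of \cite{AKCMRW}. Our contribution is the reduction of the test to the finite search above, together with a short proof of the lemma that justifies it. No result of the papers just mentioned is assumed.

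\subsection{Definitions}

Let $\HH$ be a separable real Hilbert space, $B_\HH$ its closed unit ball, and $\PP$ a probability measure on $B_\HH$. We write $B(x,\rho)$ for an open ball. For a nonempty set $S\subseteq\HH$ put
\[
\LL(S,\PP)=\int \dist(x,S)^2\,d\PP(x).
\]
Fix an integer $d\ge1$. A \emph{manifold} is a nonempty $d$-dimensional $C^2$ submanifold of $\HH$ without boundary. As in \cite[\S3.4]{FMN}, manifolds are compact; they need not be connected. For a point $p$ of a manifold, $T_p$ is the tangent space, regarded as a linear subspace. We write $P_p$ for the orthogonal projection onto it, and $Q_p=I-P_p$.

\begin{definition}
A manifold $\MM$ has reach at least $\tau$ if each $x\in\HH$ with $\dist(x,\MM)<\tau$ has exactly one nearest point in $\MM$. The class $\G(d,V,\tau)$ consists of the manifolds contained in $B_\HH$ that have volume at most $V$ and reach at least $\tau$.
\end{definition}

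The following criterion is Federer's \cite[Theorem 4.18]{Federer}. He states it in finite dimensions, so we include a proof in the appendix.

\begin{proposition}\label{prop:federer}
A manifold $\MM$ has reach at least $\tau$ if and only if
\begin{equation}\label{eq:federer}
|Q_p(y-p)|\le \frac{|y-p|^2}{2\tau}\qquad\text{for all }p,y\in\MM.
\end{equation}
\end{proposition}

An algorithm sees its samples through a black box that returns their inner products. It computes with real numbers, and we count comparisons and square roots as arithmetic operations. The space $\HH$ is fixed, so its dimension, finite or not, is known. Given $V>0$ and $\tau,\eps,\delta\in(0,1)$, set
\[
N=V\left(\frac1{\tau^d}+\frac1{(\eps\tau)^{d/2}}\right),\qquad
n=\frac{N\ln^3(e+N/\eps)+\ln\delta^{-1}}{\eps^2}.
\]

\begin{theorem}[Fefferman--Mitter--Narayanan]\label{thm:main}
There are a constant $C$, depending only on $d$, and an algorithm with the following properties. Given $V,\tau,\eps,\delta$, it draws at most $Cn$ independent samples from $\PP$, makes $O(n^2)$ calls to the black box, and performs
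\[
O\Big(\exp\Big(C\,\frac V{\tau^d}\,n\ln\tau^{-1}\Big)\Big)
\]
arithmetic operations. It then makes one of two assertions:
\begin{enumerate}
\item some $\MM\in\G(d,CV,\tau/C)$ satisfies $\LL(\MM,\PP)\le C\eps$;
\item no $\MM\in\G(d,V/C,C\tau)$ satisfies $\LL(\MM,\PP)\le\eps/C$.
\end{enumerate}
For every $\PP$, the assertion it makes is true with probability at least $1-\delta$.
\end{theorem}

In \cite{FMN} the number $n$ has $\ln^4(N/\eps)$ in place of $\ln^3(e+N/\eps)$. Our algorithm answers at once, without samples, unless $N\ge3$. Thus the bounds above imply the original ones.

\subsection{A note on constants}

The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line. The same holds for the constants implied by $O(\cdot)$. Numbered constants also depend only on $d$, but keep their values. Linear maps and derivatives are measured in operator norm, so the dimension of $\HH$ enters no estimate.

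\section{Sample complexity of fitting a manifold}

Let $X=(x_1,\dots,x_s)$ be independent samples from $\PP$, and let $\PP_X$ be their empirical measure. The next theorem contains Theorem 1 of \cite{FMN}.

\begin{theorem}\label{thm:uniform}
If $s\ge Cn$, then with probability at least $1-\delta$,
\[
|\LL(\MM,\PP_X)-\LL(\MM,\PP)|\le\eps/4\qquad\text{for all }\MM\in\G(d,V,\tau).
\]
In that event, a manifold that minimizes $\LL(\cdot,\PP_X)$ over $\G(d,V,\tau)$ to within $\eps/2$ minimizes $\LL(\cdot,\PP)$ to within $\eps$.
\end{theorem}

Apart from \eqref{eq:federer}, we need only one fact about manifolds of positive reach. In this fact and its corollary, $\tau$ may be any positive number.

\begin{claim}\label{cl:onto}
Let $\MM\in\G(d,V,\tau)$, $p\in\MM$ and $v\in T_p$ with $|v|<\tau/2$. Then some $y\in\MM$ satisfies
\[
P_p(y-p)=v,\qquad |y-p|\le2|v|,\qquad |y-p-v|\le 2|v|^2/\tau.
\]
\end{claim}

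\section{Proof of Claim \ref{cl:onto}}

Let $\phi(y)=P_p(y-p)$. By \eqref{eq:federer},
\begin{equation}\label{eq:phi}
|\phi(y)|\ge|y-p|/2\qquad\text{if }y\in\MM\text{ and }|y-p|\le\tau.
\end{equation}
Let $U$ be the open ball of radius $\tau/2$ about $0$ in $T_p$, and let $\Omega=\{y\in\MM:|y-p|<\tau,\ \phi(y)\in U\}$. By \eqref{eq:phi}, no point of $\MM$ with $|y-p|=\tau$ is mapped into $U$. Since $\MM$ is compact, $\phi:\Omega\to U$ is therefore proper.

For a proper $C^2$ map between boundaryless spaces of this kind ($d$-dimensional, with connected target), the number of preimages of a regular value has constant parity; this is the mod $2$ degree. By \eqref{eq:phi}, the only preimage of $0$ is $p$, where the derivative of $\phi$ is the identity. So the parity is odd, and $\phi(\Omega)=U$. Choose $y\in\Omega$ with $\phi(y)=v$. Then $|y-p|\le2|v|$ by \eqref{eq:phi}, and \eqref{eq:federer} bounds $y-p-v=Q_p(y-p)$. \qed

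\section{A bound on the size of a separated set}

A set is \emph{$\rho$-separated} if any two of its points are at distance at least $\rho$. Every point of $\MM$ is within $\rho$ of any maximal $\rho$-separated subset of $\MM$.

\begin{corollary}\label{cor:net}
Let $\MM\in\G(d,V,\tau)$ and $0<\rho\le\tau$. A $\rho$-separated subset of $\MM$ has at most $C_1V/\rho^d$ points. Moreover, $V\ge\tau^d/C_1$ and $\tau\le2$.
\end{corollary}

\begin{proof}
As $p$ runs over the subset, the sets $\MM\cap B(p,\rho/2)$ are disjoint. By Claim~\ref{cl:onto}, each has an orthogonal projection that contains an open $d$-ball of radius $\rho/4$, so each has volume at least $\rho^d/C_1$. This gives the first assertion. The case of one point and $\rho=\tau$ gives the second. Finally, a projection of $\MM\subseteq B_\HH$ contains an open ball of diameter $\tau$, so $\tau\le2$.
\end{proof}

\section{A bound from empirical processes}

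Let $\sigma_1,\dots,\sigma_s$ be independent uniform signs. We use two standard inequalities \cite[Theorems 3.2 and 3.3]{BBL}. First, let $\F$ be a class of measurable functions with values in $[-1,1]$ that is separable in the sup norm. Then with probability at least $1-\delta$,
\begin{equation}\label{eq:sym}
\sup_{f\in\F}|\E_{\PP_X}f-\E_\PP f|\le 2\,\E\sup_{f\in\F}\Big|\frac1s\sum_i\sigma_if(x_i)\Big|+\sqrt{\frac{2\ln\delta^{-1}}s}.
\end{equation}
Second, for a finite set $A\subseteq[-b,b]^s$,
\begin{equation}\label{eq:finite}
\E\max_{a\in A}\Big|\frac1s\sum_i\sigma_ia_i\Big|\le b\sqrt{\frac{2\ln(2|A|)}s}.
\end{equation}

\begin{lemma}\label{lem:min}
Let $\F_k$ be the class of functions $x\mapsto\min_{j\le k}\langle v_j,x\rangle$ on $B_\HH$, where $v_1,\dots,v_k\in B_\HH$. If $s\ge2$, then with probability at least $1-\delta$,
\[
\sup_{f\in\F_k}|\E_{\PP_X}f-\E_\PP f|\le C\sqrt{\frac{k\ln^3s+\ln\delta^{-1}}s}.
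\]
\end{lemma}

\begin{proof}
Fix $x_1,\dots,x_s$ and $\gamma\in(0,1)$. Given $v\in B_\HH$, start from $w=0$. As long as $|\langle v-w,x_i\rangle|>\gamma$ for some $i$, add $\pm\gamma x_i$ to $w$, with the sign of that inner product. Each step lowers $|v-w|^2$ by more than $2\gamma^2-\gamma^2$, so there are at most $\gamma^{-2}$ steps. The final $w$ satisfies $|\langle v-w,x_i\rangle|\le\gamma$ for all $i$. It lies in a set of at most $(2s+1)^{1/\gamma^2}$ vectors that does not depend on $v$.

Given $f\in\F_k$ and $l\ge1$, replace each $v_j$ by its $w$ for $\gamma=2^{-l}$, and call the resulting function $f_l$. Put $f_0=0$. On the sample, $|f-f_l|\le2^{-l}$. Hence $f_l-f_{l-1}$ is bounded there by $3\cdot2^{-l}$, and it is one of at most $(2s+1)^{2k4^l}$ functions. Write
\[
f=(f-f_L)+\sum_{l=1}^L(f_l-f_{l-1}),\qquad L=\lceil\log_2s\rceil,
\]
and apply \eqref{eq:finite} for each $l$. This gives
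\[
\E_\sigma\sup_{f\in\F_k}\Big|\frac1s\sum_i\sigma_if(x_i)\Big|\le\frac1s+CL\sqrt{\frac{k\ln s}s}.
\]
Now use \eqref{eq:sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
We may assume that $\G(d,V,\tau)$ is nonempty. Let $\rho=\min(\tau,\sqrt{\eps\tau}/5)$ and $k=\lfloor C_1V/\rho^d\rfloor$, so that $1\le k\le CN$. Given $\MM$ in the class, take a maximal $\rho$-separated set $Z\subseteq\MM$. It has at most $k$ points.

For $x\in B_\HH$, let $y$ be a nearest point of $\MM$, and choose $z\in Z$ within $\rho$ of $y$. Since $x-y\perp T_y$ and $|x-y|\le2$, inequality \eqref{eq:federer} gives
\[
|x-z|^2=|x-y|^2-2\langle x-y,z-y\rangle+|z-y|^2\le|x-y|^2+3\rho^2/\tau.
\]
Thus $0\le\dist(x,Z)^2-\dist(x,\MM)^2\le\eps/8$. Next,
\[
\dist(x,Z)^2=6\min_{z\in Z}\Big\langle \tfrac13\big(-2z,|z|^2,1\big),\ \tfrac12\big(x,1,|x|^2\big)\Big\rangle,
\]
and both vectors lie in the unit ball of $\HH\oplus\R^2$. By Lemma~\ref{lem:min} in that space, with probability at least $1-\delta$ every $\MM$ in the class satisfies
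\[
|\LL(\MM,\PP_X)-\LL(\MM,\PP)|\le\frac\eps8+C\sqrt{\frac{k\ln^3s+\ln\delta^{-1}}s}.
\]
The last term is at most $\eps/8$ once $s\ge C\eps^{-2}\big(k\ln^3(e+k/\eps^2)+\ln\delta^{-1}\big)$. Since $1\le k\le CN$, this threshold is at most $Cn$.
\end{proof}

\section{Dimension reduction}

Write $\ell_X(S)=\LL(S,\PP_X)^{1/2}$. By Minkowski's inequality,
\begin{equation}\label{eq:move}
\ell_X(S')\le\ell_X(S)+t\qquad\text{if every point of $S$ is within $t$ of $S'$.}
\end{equation}
Given a linear subspace $W$, let $Y=(y_1,\dots,y_s)$ be the orthogonal projections of the samples onto $W$, and define
\[
\score(S)=\ell_X(W)+\ell_Y(S).
\]

\begin{lemma}\label{lem:pca}
Let $q\ge2$ be an integer. From the inner products of the samples one can compute, in $O(s^4\ln(q/\eps))$ operations, a subspace $W$ of dimension at most $q$ with the following properties. Let $W'\supseteq W$ be any subspace of dimension $\min(2q,\dim\HH)$.
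\begin{enumerate}
\item[(a)] $\ell_X(S)\le\score(S)$ for every nonempty $S$.
\item[(b)] If the linear span of $S$ has dimension at most $q$, then some orthogonal transformation $\Theta$ of $\HH$ satisfies $\Theta S\subseteq W'$ and $\score(\Theta S)\le3\ell_X(S)+2\sqrt\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gram--Schmidt process gives coordinates on the span of the samples. Apply Jacobi's eigenvalue method to $A=s^{-1}\sum_ix_ix_i^{\mathsf T}$. Each rotation multiplies the sum of squares of the off-diagonal entries, initially at most $1$, by at most $1-s^{-2}$ \cite[\S8.5]{GVL}. After $O(s^2\ln(q/\eps))$ rotations we have an orthonormal basis $(b_j)$ in which the off-diagonal part of $A$ has norm at most $\eps/q$. Let $W$ be spanned by the $q$ basis vectors with the largest diagonal entries $a_{jj}$, or by all of them if there are fewer.

Let $W_0\subseteq\HH$ be any subspace of dimension at most $q$, and write $\Pi_{W_0},\Pi_W$ for the orthogonal projections. The numbers $|\Pi_{W_0}b_j|^2$ lie in $[0,1]$ and have sum at most $q$. Therefore
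\[
\tr(A\Pi_{W_0})\le\sum_ja_{jj}|\Pi_{W_0}b_j|^2+\eps\le\tr(A\Pi_W)+\eps,
\]
which says that $\ell_X(W)^2\le\ell_X(W_0)^2+\eps$.

Minkowski's inequality gives $|\ell_X(S)-\ell_Y(S)|\le\ell_X(W)$, and (a) follows. For (b), let $W_0$ be the span of $S$. Then $\ell_X(W)\le\ell_X(S)+\sqrt\eps$. Since $\dim(W+W_0)\le\dim W'$, there is a $\Theta$ that fixes $W$ pointwise and maps $W_0$ into $W'$. It fixes $Y$, so
\[
\score(\Theta S)=\score(S)\le\ell_X(S)+2\ell_X(W)\le3\ell_X(S)+2\sqrt\eps.\qedhere
\]
\end{proof}

The algorithm represents $W'$ as $\R^m$, where $m=\min(2q,\dim\HH)$, by appending zeros to the coordinates of the $y_i$.

\section{Description of the algorithm}\label{sec:alg}

A \emph{framed point} is a pair $(p,E)$, where $p\in B_\HH$ and $E:\R^d\to\HH$ is a linear isometry. Given framed points $(p_i,E_i)$ and a scale $r>0$, let $T_i$ be the range of $E_i$, let $P_i$ be the orthogonal projection onto $T_i$, and let $Q_i=I-P_i$. The \emph{discs} of the family are
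\[
D_i=\{p_i+rE_iu:|u|\le8\},
\]
and the $p_i$ are its \emph{centers}. Fix a finite subset $\Lambda$ of the ball $\{u\in\R^d:|u|\le8\}$ that comes within distance $1$ of every point of that ball.

\begin{definition}
A nonempty finite family of framed points is an $(r,\tau)$-\emph{skeleton} if
\begin{enumerate}
\item[(S1)] $|p_i-p_j|\ge r$ whenever $i\ne j$;
\item[(S2)] $|Q_i(p_j-p_i)|\le|p_j-p_i|^2/\tau$ for all $i,j$;
\item[(S3)] for every $i$ and every $u\in\Lambda$, the point $p_i+rE_iu$ is within $3r$ of a center.
\end{enumerate}
\end{definition}

Lemma~\ref{lem:key} below supplies constants $c_1\le1/256$ and $C_2\ge1$. Put
\[
r=\min\big(c_1\tau,\ \tau^{1/2}\eps^{1/4}\big),\qquad K=\lceil C_1V/r^d\rceil,\qquad q=(d+1)K,
\]
so that $r^2/\tau\le\sqrt\eps$. Let $\G'=\G\big(d,C_2(C_1+1)V,\tau/C_2\big)$.

Let $\Gamma$ be the set of vectors in the unit ball of $W'=\R^m$ whose coordinates are integer multiples of $c_2r^2/m$. Call $(p,E)$ a \emph{grid} framed point if $p\in\Gamma$ and the columns of $E$ arise by the Gram--Schmidt process from $d$ independent vectors of $\Gamma$. Rounding coordinates toward zero takes a vector of the unit ball into $\Gamma$ and moves it by at most $c_2r^2$. So we can fix $c_2$ small enough that every framed point $(p,E)$ in $W'$ has a grid framed point $(p',E')$ with
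\begin{equation}\label{eq:near}
|p'-p|\le r^2/100,\qquad\|E'-E\|\le r^2/100.
\end{equation}

The test runs as follows.
\begin{enumerate}
\item[Step 1.] If $\tau>1/2$ or $V<3\tau^d$, make assertion (2) and stop.
\item[Step 2.] Draw $s=\lceil Cn\rceil$ samples, with $C$ so large that Theorem~\ref{thm:uniform} applies to $\G'$. Compute $W$ by Lemma~\ref{lem:pca}.
\item[Step 3.] Go through all families of at most $K$ grid framed points. If one is an $(r,\tau)$-skeleton and the union of its discs has score at most $15\sqrt\eps$, make assertion (1). Otherwise make assertion (2).
\end{enumerate}

\section{Constructing a skeleton from a manifold}

\begin{lemma}\label{lem:skeleton}
Let $\MM\in\G(d,V,\tau)$, where $\tau<1$, and let $0<r\le\tau/256$. There is a family of at most $C_1V/r^d$ framed points such that every point of $\MM$ is within $2r^2/\tau$ of one of its discs. Moreover, any family obtained by perturbing each member as in \eqref{eq:near} is an $(r,\tau)$-skeleton.
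\end{lemma}

\begin{proof}
Let $\{p_i\}$ be a maximal $2r$-separated subset of $\MM$, and choose $E_i$ with range $T_{p_i}$. Corollary~\ref{cor:net} bounds the number of points. Each $y\in\MM$ is within $2r$ of some $p_i$, and so within $2r^2/\tau$ of $D_i$ by \eqref{eq:federer}.

Let primes denote a perturbed family, and put $b=r^2/100$. For $i\ne j$ let $t=|p_j-p_i|$, so $2r\le t\le2$. Then $|p_j'-p_i'|\ge t-2b\ge0.99\,t$, which gives (S1). Since $\|Q_i'-Q_i\|\le2b$, inequality \eqref{eq:federer} gives
\[
|Q_i'(p_j'-p_i')|\le\frac{t^2}{2\tau}+6b\le\frac{0.6\,t^2}\tau,
\]
and (S2) follows. Let $u\in\Lambda$. By Claim~\ref{cl:onto}, the point $p_i+rE_iu$ is within $128r^2/\tau\le r/2$ of $\MM$, and hence within $5r/2$ of a center. The perturbation adds at most $10b<r/2$ to this distance, which gives (S3).
\end{proof}

\section{A key lemma}

\begin{lemma}\label{lem:key}
There are constants $c_1\le1/256$ and $C_2\ge1$ with the following property. Suppose that $\tau<1$ and $0<r\le c_1\tau$. For every $(r,\tau)$-skeleton with $k$ members there is a manifold $\MM\in\G(d,C_2kr^d,\tau/C_2)$ such that every point of every disc is within $C_2r^2/\tau$ of $\MM$.
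\end{lemma}

\begin{proof}
We work in the finite dimensional space spanned by the discs. Dilate by $1/r$, and put $\eta=r/\tau\le c_1$, which we take as small as needed. The centers are now $1$-separated and the discs have radius $8$. Every point of a disc is within $4$ of a center, and
\begin{equation}\label{eq:flat}
|Q_i(p_j-p_i)|\le\eta|p_j-p_i|^2.
\end{equation}

\smallskip\noindent\emph{Comparing two discs.}
We first show that
\begin{equation}\label{eq:tilt}
\|Q_i-Q_j\|\le C\eta|p_j-p_i|^2.
\end{equation}
Let $i\ne j$ and $v\in T_j$ with $|v|=8$. Choose a center $p_l$ such that $w=p_l-p_j$ satisfies $|v-w|\le4$. Then $|w|\le12$, and
\[
v=P_j(v-w)+(p_l-p_i)-(p_j-p_i)-Q_jw.
\]
Apply $Q_i$, and use \eqref{eq:flat} on the last three terms. Since $|p_j-p_i|\ge1$, we get
\[
|Q_iv|\le4\|Q_iP_j\|+C\eta|p_j-p_i|^2.
\]
The supremum of the left side over $v$ is $8\|Q_iP_j\|$, so $\|Q_iP_j\|\le C\eta|p_j-p_i|^2$. The same holds with $i$ and $j$ exchanged. As $Q_i-Q_j=Q_iP_j-(Q_jP_i)^{\mathsf T}$, this proves \eqref{eq:tilt}.

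Call $p_j$ a \emph{neighbor} of $p_i$ if $|p_j-p_i|\le25$. By \eqref{eq:flat}, the vectors $P_i(p_j-p_i)$ for distinct neighbors are at least $1/2$ apart. They lie in a $d$-ball of radius $25$, so each center has at most $C$ neighbors.

\smallskip\noindent\emph{The equation.}
Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,12^2]$ and $0$ on $[13^2,\infty)$. On $\bigcup_iB(p_i,12)$ define
\[
\theta_j(x)=\frac{\chi(|x-p_j|^2)}{\sum_l\chi(|x-p_l|^2)},\qquad a(x)=\sum_j\theta_j(x)p_j,\qquad A(x)=\sum_j\theta_j(x)Q_j.
\]
Let $\Pi(x)$ be the orthogonal projection onto the span of the eigenvectors of $A(x)$ with eigenvalue greater than $1/2$. The cylinder
\[
Z_i=\{x:|P_i(x-p_i)|\le8,\ |Q_i(x-p_i)|\le8\}
\]
lies in $B(p_i,12)$. Define
\[
\MM_0=\Big\{x\in\bigcup_iZ_i:\ \Pi(x)\big(x-a(x)\big)=0\Big\}.
\]

\smallskip\noindent\emph{The solutions form a graph over each disc.}
Fix $i$ and take $p_i$ as the origin. In this step, $O(t)$ denotes a smooth map whose derivatives of orders $0$, $1$ and $2$ are bounded by $Ct$. On $B(0,12)$ only neighbors of $p_i$ contribute to the sums, and the denominator of $\theta_j$ is at least $1$. Hence $\theta_j=O(1)$ there. By \eqref{eq:flat}, \eqref{eq:tilt} and $\sum_j\theta_j=1$,
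\[
a=O(1),\qquad Q_ia=O(\eta),\qquad A-Q_i=O(\eta).
\]
In particular, the eigenvalues of $A$ are within $1/4$ of $\{0,1\}$. On the circle $|\zeta-1|=1/2$ the resolvent $(\zeta-A)^{-1}$ thus has norm at most $4$, and differentiating the inverse shows that it is $O(1)$. Cauchy's formula now gives
\[
\Pi-Q_i=\frac1{2\pi\mathrm i}\oint_{|\zeta-1|=1/2}(\zeta-A)^{-1}(A-Q_i)(\zeta-Q_i)^{-1}\,d\zeta=O(\eta).
\]
Since $\|\Pi-Q_i\|<1$, the map $Q_i$ is injective on the range of $\Pi$. So the equation $\Pi(x)(x-a(x))=0$ is equivalent to $Q_i\Pi(x)(x-a(x))=0$, that is, to
\[
Q_ix=g(x),\qquad\text{where}\quad g(x)=Q_ia(x)-Q_i\big(\Pi(x)-Q_i\big)\big(x-a(x)\big)=O(\eta).
\]
Write $x=u+w$ with $u\in T_i$ and $w\in T_i^\perp$. For each $u\in D_i$, the map $w\mapsto g(u+w)$ is a contraction of the closed ball of radius $8$ in $T_i^\perp$ into itself. Its unique fixed point $f_i(u)$ is smooth in $u$ by the implicit function theorem. The identity $f_i(u)=g(u+f_i(u))$ and its first two derivatives give $f_i=O(\eta)$. Thus
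\begin{equation}\label{eq:graph}
\MM_0\cap Z_i=\{u+f_i(u):u\in D_i\},\qquad f_i=O(\eta).
\end{equation}

It follows that $\MM_0$ is compact, that its volume is at most $Ck$, and that every point of every disc is within $C\eta$ of it. Each point of $\MM_0$ is within $4+C\eta\le5$ of some center $p_j$, and so lies in the interior of $Z_j$. Hence $\MM_0$ is a smooth manifold without boundary.

\smallskip\noindent\emph{The reach.}
We show that
\begin{equation}\label{eq:reach}
|Q_x(y-x)|\le C\eta|y-x|^2\qquad\text{for all }x,y\in\MM_0.
\end{equation}
Choose centers with $|x-p_i|\le5$ and $|y-p_j|\le5$. If $|y-x|\le1$, both points lie on the graph \eqref{eq:graph}, and \eqref{eq:reach} is Taylor's theorem. If $|y-x|>1$, then $|p_j-p_i|\le11|y-x|$. The space $T_x$ is the graph of a linear map on $T_i$ of norm at most $C\eta$, so
\begin{align*}
|Q_x(y-x)|&\le|Q_i(y-x)|+C\eta|y-x|\\
&\le|Q_i(x-p_i)|+|Q_j(y-p_j)|+|Q_i(p_j-p_i)|+5\|Q_i-Q_j\|+C\eta|y-x|.
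\end{align*}
Each term is at most $C\eta|y-x|^2$, by \eqref{eq:graph}, \eqref{eq:flat} and \eqref{eq:tilt}.

Now undo the dilation. Then $\MM_0$ has volume at most $Ckr^d$ and passes within $Cr^2/\tau$ of every point of the discs. By \eqref{eq:reach} and Proposition~\ref{prop:federer}, its reach in $\HH$ is at least $\tau/C$.

\smallskip\noindent\emph{The unit ball.}
Let $x\in\MM_0$ have maximal norm, so that $x\perp T_x$. It lies on the graph over some disc $D_i$. The point $y$ of that graph over $p_i$ satisfies $|y|\le1+Cr^2/\tau$ and $|y-x|\le Cr$. Therefore
\[
|x|^2=\langle x,y\rangle+\langle x,Q_x(x-y)\rangle\le|x|\,(1+Cr^2/\tau).
\]
So $\MM_0\subseteq\lambda B_\HH$ with $\lambda=1+Cr^2/\tau\le2$. Take $\MM=\lambda^{-1}\MM_0$. This moves each point by at most $Cr^2/\tau$, does not increase the volume, and at worst halves the reach.
\end{proof}

\section{Correctness of the test}

If the test stops in Step 1, Corollary~\ref{cor:net} shows that $\G(d,V/C,C\tau)$ is empty for large $C$, so assertion (2) is true. Otherwise $r^d\le V$, so $Kr^d\le(C_1+1)V$. By Theorem~\ref{thm:uniform}, with probability at least $1-\delta$,
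\begin{equation}\label{eq:event}
|\ell_X(\MM)^2-\LL(\MM,\PP)|\le\eps\qquad\text{for all }\MM\in\G'.
\end{equation}
We show that the answer is true whenever \eqref{eq:event} holds.

Suppose that the test makes assertion (1), and let $S$ be the union of the discs of the skeleton it found. Lemma~\ref{lem:key} gives a manifold $\MM\in\G'$. By \eqref{eq:move} and Lemma~\ref{lem:pca}(a),
\[
\ell_X(\MM)\le\score(S)+C_2r^2/\tau\le(15+C_2)\sqrt\eps.
\]
By \eqref{eq:event}, $\LL(\MM,\PP)\le C\eps$. So assertion (1) is true.

Conversely, suppose that some $\MM\in\G(d,V,\tau)\subseteq\G'$ has $\LL(\MM,\PP)\le\eps$. Then $\ell_X(\MM)\le2\sqrt\eps$ by \eqref{eq:event}. Take the family given by Lemma~\ref{lem:skeleton}. It has at most $K$ members, so the union $S$ of its discs spans at most $q$ dimensions. By \eqref{eq:move}, $\ell_X(S)\le4\sqrt\eps$. Lemma~\ref{lem:pca}(b) gives an orthogonal transformation that carries the family into $W'$, where its score is at most $14\sqrt\eps$. Now replace each member by a grid framed point as in \eqref{eq:near}. Orthogonal transformations preserve (S1)--(S3) and \eqref{eq:near}, so the result is a skeleton by Lemma~\ref{lem:skeleton}. The rounding moves each point of a disc by at most $r^2\le\sqrt\eps$, so the score is at most $15\sqrt\eps$. Thus the test makes assertion (1).

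Hence, if the test makes assertion (2), no manifold in $\G(d,V,\tau)$ has loss at most $\eps$. Since $\G(d,V/C,C\tau)\subseteq\G(d,V,\tau)$, assertion (2) is then true.

\section{Number of arithmetic operations}

Step 1 takes a bounded number of operations. If the test continues, then $\tau\le1/2$ and $N\ge V/\tau^d\ge3$. The choice of $r$ gives $K\le CV(\tau^{-d}+\tau^{-d/2}\eps^{-d/4})$, and so
\[
K\le CN,\qquad K^2\le C\,\frac V{\tau^d}\,N,\qquad \frac Kr\le\frac{CN}{\eps\tau}.
\]
Step 2 calls the black box at most $s^2=O(n^2)$ times and takes at most $n^C$ operations. In Step 3, the squared distance from a point $y$ to a disc $D_i$ is
\[
|Q_i(y-p_i)|^2+\max\big(|P_i(y-p_i)|-8r,\,0\big)^2.
\]
So checking (S1)--(S3) and computing the score take at most $n^C$ operations per family. Since $|\Gamma|\le(CK/r^2)^{2q}$, there are at most $K|\Gamma|^q\le\exp(CK^2\ln(K/r))$ families. The total number of operations is therefore at most
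\begin{equation}\label{eq:time}
n^C\exp\Big(C\,\frac V{\tau^d}\,N\ln\frac N{\eps\tau}\Big).
\end{equation}
Finally, $N\ln(N/(\eps\tau))\le Cn\ln\tau^{-1}$ and $n^C\le e^{Cn}$. So \eqref{eq:time} is at most $\exp(CV\tau^{-d}n\ln\tau^{-1})$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusion}

Up to constants depending on $d$, a distribution is close to a manifold of bounded volume and reach exactly when it is close to the discs of a skeleton of bounded size. After projection onto principal components, there are few enough grid skeletons to try them all. This recovers the theorem of \cite{FMN} with the smaller running time \eqref{eq:time}, whose exponent has lost a factor $\eps^{-2}$ and does not involve $\delta$.

\appendix
\section{Proof of Proposition \ref{prop:federer}}

The Hilbert space version of the criterion is known \cite{PRT}. The fixed point argument below is a classical one from the theory of Chebyshev sets; see \cite{Vlasov}.

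Assume \eqref{eq:federer}. Nearest points exist by compactness. If $p$ and $y$ are both nearest to $x$, at distance $t<\tau$, then $x-p\perp T_p$ and
\[
|y-p|^2=2\langle x-p,y-p\rangle\le(t/\tau)|y-p|^2.
\]
Hence $y=p$.

Conversely, assume that the reach is at least $\tau$. By compactness, the nearest point map $\pi$ is continuous on $\{x:\dist(x,\MM)<\tau\}$. Fix $p\in\MM$, a unit vector $\nu\perp T_p$ and $t\in(0,\tau)$. Since $\MM$ is a $C^2$ submanifold, the ratio $|Q_p(y-p)|/|y-p|^2$ is bounded for $y\in\MM\setminus\{p\}$. So for small $t_0\in(0,t)$, the point $z=p+t_0\nu$ has $\pi(z)=p$. The continuous map
\[
x\longmapsto z+(t-t_0)\,\frac{z-\pi(x)}{|z-\pi(x)|}
\]
sends the closed ball of radius $t-t_0$ about $z$ into a compact subset of that ball. By Schauder's theorem it has a fixed point $x$. Then $z$ lies on the segment from $x$ to $\pi(x)$, so $\pi(x)$ is also nearest to $z$. Thus $\pi(x)=p$ and $x=p+t\nu$. Consequently every $y\in\MM$ satisfies $|y-p-t\nu|\ge t$, that is, $\langle\nu,y-p\rangle\le|y-p|^2/(2t)$. Letting $t\to\tau$ and taking the supremum over $\nu$ gives \eqref{eq:federer}. \qed

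\end{document}
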